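# A short proof of weak-* stability for Navier–Stokes solutions with critical Besov data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barker proved that global weak solutions of the three-dimensional Navier–Stokes equations exist for every divergence-free datum $u_0\in\dot B^{-1/4}_{4,\infty}$, and that they are stable under weak-* convergence of the data. We give a short proof. His Besov decomposition is replaced by a single truncation of the heat flow $V(s)=e^{s\Delta}u_0$ in the identity
$$u_0=2\int_0^\infty \operatorname{curl}\operatorname{curl}\,e^{s\Delta}V(s)\,ds .$$
The argument uses no dyadic decomposition, interpolation spaces, maximal regularity or mild solutions. It also gives the bound $\|v(t)-V(t)\|_2\le C\|u_0\|^2t^{1/4}$ for data of any size, with an absolute constant.

## 1. Introduction

### Setting

Let $Q=\mathbb R^3\times(0,\infty)$ and $Q_T=\mathbb R^3\times(0,T)$. We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$ and $L^a_TX$ for $L^a(0,T;X)$. Our convention is $(a\otimes b):\nabla w=a_ib_j\partial_jw_i$.

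For $\mu>0$, the Besov space $\dot B^{-2\mu}_{p,r}$ consists of the tempered distributions $f$ for which $t^\mu\|e^{t\Delta}f\|_p$ belongs to $L^r((0,\infty),dt/t)$ [3, Theorem 2.34]. We always use the corresponding norm. Let $\mathcal B$ be the space of divergence-free fields in $\dot B^{-1/4}_{4,\infty}$. If $\|u_0\|_{\mathcal B}\le M$ and $V(t)=e^{t\Delta}u_0$, then
$$\|V(t)\|_4\le Mt^{-1/8},\qquad \|V(t)\|_\infty\le CMt^{-1/2}. \tag{1}$$
The first bound is the definition of the norm. The second follows from $V(t)=e^{t\Delta/2}V(t/2)$.

**Definition** (Barker [4, Definition 1.1]). A field $v=V+u$ is a *global weak solution* with datum $u_0\in\mathcal B$ if the following hold for every $T<\infty$.

**(a)** The field $u$ is divergence free, belongs to $L^\infty_TL^2\cap L^2_TH^1$, and is weakly continuous from $[0,T]$ to $L^2$.

**(b)** For some $q\in L^{3/2}_{\rm loc}(Q_T)$, in the sense of distributions on $Q_T$,
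$$\partial_tv-\Delta v+\operatorname{div}(v\otimes v)+\nabla q=0, \tag{2}$$
$$(\partial_t-\Delta)|v|^2+2|\nabla v|^2+\operatorname{div}\big((|v|^2+2q)v\big)\le0. \tag{3}$$

**(c)** We have $\sup_{0<t<T}t^{-\alpha}\|u(t)\|_2^2<\infty$ for some $\alpha>0$, and for all $t\in[0,T]$,
$$\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\le2\int_0^t\!\!\int(V\otimes v):\nabla u. \tag{4}$$

In [4], inequality (3) is tested with $0\le\varphi\in C_c^\infty(Q_T)$ and integrated only up to time $t$, for almost every $t$. This adds the boundary term $\int\varphi|v|^2(x,t)\,dx$. The two forms are equivalent. To obtain (3), take $t$ beyond the support of $\varphi$. Conversely, multiply $\varphi$ by a time cutoff decreasing from $1$ to $0$ on $[t-h,t]$ and let $h\to0$. The boundary term is lower semicontinuous in $t$ by (a), so the inequality passes to the limit.

**Theorem.**

1. *(Weak-\* stability.)* Let $v^k$ be global weak solutions with data $u_0^k\overset{*}{\rightharpoonup}u_0$ in $\dot B^{-1/4}_{4,\infty}$. Then a subsequence converges in $L^2_{\rm loc}(Q)$, hence in distributions, to a global weak solution with datum $u_0$.
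2. *(Existence.)* Every $u_0\in\mathcal B$ is the datum of a global weak solution.
3. *(A priori bound.)* There is an absolute constant $C$ such that every global weak solution satisfies
$$\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\le C\,\|u_0\|_{\mathcal B}^4\;t^{1/2}\qquad\text{for all }t>0. \tag{5}$$

### Previous work

Parts 1 and 2 are the main results of Barker [4, Theorem 1.3 and Corollary 1.4]. They extend results of Seregin and Šverák for $L^3$ [15] and of Barker, Seregin and Šverák for $L^{3,\infty}$ [6]. Albritton and Barker [2] extended them to $\dot B^{-1+3/p}_{p,\infty}$ for all $3<p<\infty$, using higher Picard iterates. They proved $\|u(t)\|_2\le C(M)t^{1/4}$, and showed that (c) can be replaced by the condition $\|u(t)\|_2\to0$. Bradshaw and Hudson [7] treat stability in supercritical Lorentz spaces.

The difficulty is the a priori bound. Gronwall's lemma applied to (4) requires $\int_0^1\|V\|_\infty^2\,dt<\infty$, which (1) just fails to give. Following C. P. Calderón [10], one therefore splits the datum into a finite-energy part and a subcritical part.

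For Besov data this splitting is [4, Proposition 1.5], the main new ingredient of that paper. Its proof truncates all Littlewood–Paley blocks and interpolates. It then truncates the blocks of one piece a second time, interpolates again, balances the parameters, and applies the Leray projector. The same splitting underlies [2], and Popkin [14] adapts it to supercritical data. For data that also lie in $L^2$, related splittings can be deduced from interpolation theory. See Barker [5] and the short account by Lemarié-Rieusset [12], which uses Besov–Sobolev embeddings and complex interpolation.

### What is new

We keep the strategy of [6, 4]: splitting, energy estimate, compactness. The new ingredient is a linear construction that assigns a divergence-free piece of $u_0$ to every measurable set $E\subset Q$ (Lemma 1). Cutting up the half-space in a reproducing formula is a classical device in atomic decompositions [9, 11]. Here it has three consequences.

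- **The splitting takes three one-line estimates** (Lemma 2). One takes for $E$ a superlevel set of the heat flow. The only tool is the $L^1$ bound on second derivatives of the heat kernel. No Leray projection is needed, so we can work directly in $L^\infty$.
- **The Gronwall factor is an absolute constant.** This gives (5), which sharpens the bounds stated in [4, Lemma 1.6] and, in the present setting, in [2]. Up to a constant, the right side of (5) is just the bound on the forcing, $\int_0^t\|V\otimes V\|_2^2\le 2M^4t^{1/2}$.
- **Existence reduces to Leray's theorem.** Relatively compact sets $E$ give finite-energy approximations of $u_0$. This replaces both the separate density argument of [4] and its use of the $L^3$ theory of [15].

We also treat the nonlinearity and the pressure in the single space $L^{4/3}_TL^2$. This removes the three auxiliary Stokes problems and the maximal regularity estimates used in [4].

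Sections 2–5 contain the whole proof of the Theorem. Section 6 is not needed for it. There we show that Lemma 1 also yields the full decomposition [4, Proposition 1.5], for every $3<p<\infty$, in one step.

### Classical results used

We use the boundedness of the Riesz transforms $R_i$ on $L^2$ and $L^{3/2}$, the inequality $\|f\|_4\le C\|f\|_2^{1/4}\|\nabla f\|_2^{3/4}$, and the following two theorems.

**Aubin–Lions lemma** [16, Corollary 4]. Suppose a sequence is bounded in $L^\infty_TL^2\cap L^2_TH^1$ and its time derivatives are bounded in $L^{4/3}_TH^{-1}$. Then, for every ball $B$, it is relatively compact in $L^2_TL^2(B)$ and in $C([0,T];H^{-1}(B))$.

**Suitable Leray solutions** [13], [8, Appendix]. For every divergence-free $v_0\in L^2$ there is a field $v$ on $Q$ that has the properties listed in (a), satisfies (b), and obeys $\|v(t)-v_0\|_2\to0$ as $t\to0$. This is used only for existence.

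## 2. Cutting the heat flow

Put $K_s=\operatorname{curl}\operatorname{curl}e^{s\Delta}$. This operator is symmetric, and its kernel consists of second derivatives of the heat kernel. Hence
$$\|K_sf\|_r\le Cs^{-1}\|f\|_r\qquad(1\le r\le\infty). \tag{6}$$
We also use the scaling identity
$$\int_0^\infty\frac{s^{-\mu}}{s+t}\,ds=C_\mu t^{-\mu}\qquad(0<\mu<1). \tag{7}$$

The Theorem needs only the case $p=4$, $\sigma=1/8$ of the next lemma.

**Lemma 1.** Let $g$ be a divergence-free tempered distribution. Suppose that $V(s)=e^{s\Delta}g$ satisfies $\|V(s)\|_p\le Ms^{-\sigma}$, where $1<p<\infty$ and $0<\sigma<1$. For measurable $E\subset Q$, the formula
$$\langle g_E,\phi\rangle=2\iint_E V(x,s)\cdot K_s\phi(x)\,dx\,ds \tag{8}$$
defines a divergence-free tempered distribution $g_E$. Moreover $g=g_E+g_{Q\setminus E}$, and
$$\|e^{t\Delta}g_E\|_r\le C\int_0^\infty\frac{\|(\mathbf 1_EV)(s)\|_r}{s+t}\,ds\qquad(t\ge0,\ 1<r\le\infty). \tag{9}$$
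In particular, $\|e^{t\Delta}g_E\|_p\le C_\sigma Mt^{-\sigma}$ for every $E$.

*Proof.* For a Schwartz field $\phi$ we have $\|K_s\phi\|_{p'}\le C(1+s)^{-1}\|\phi\|_{W^{2,p'}}$. So the integrand in (8) belongs to $L^1(Q)$, and $g_E$ is tempered. It is divergence free because $K_s$ annihilates gradients.

Since $\operatorname{div}V=0$, we have
$$2K_sV(s)=-2\Delta V(2s)=-\frac{d}{ds}\big[V(2s)\big].$$
Integration over $0<s<\infty$ gives $g_Q=g$, and hence $g=g_E+g_{Q\setminus E}$.

To prove (9), replace $\phi$ by $e^{t\Delta}\phi$ in (8), and use $K_se^{t\Delta}=K_{s+t}$, (6) and duality. The last assertion follows from (9) and (7). ∎

**Lemma 2.** Let $u_0\in\mathcal B$ and $M=\|u_0\|_{\mathcal B}$. Then $u_0=a+b$ with $a$ and $b$ divergence free and
$$\|a\|_{\mathcal B}\le CM,\qquad\int_0^1\|e^{t\Delta}a\|_\infty^2\,dt\le C,\qquad\|b\|_2\le CM^2,$$
where $C$ is absolute.

*Proof.* Set
$$\lambda(s)=s^{-3/8}+s^{-1/8},\qquad E=\{(x,s):|V(x,s)|>\lambda(s)\},$$
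and take $a=(u_0)_{Q\setminus E}$ and $b=(u_0)_E$. The first bound is part of Lemma 1.

Outside $E$ we have $|V|\le\lambda$. So (9) and (7) give $\|e^{t\Delta}a\|_\infty\le C\lambda(t)$, which is square integrable on $(0,1)$.

On $E$ we have $|V|\le|V|^2/\lambda$. So (9) with $t=0$ gives
$$\|b\|_2\le C\int_0^\infty\frac{\|V(s)\|_4^2}{\lambda(s)}\,\frac{ds}s\le CM^2\int_0^\infty\frac1{s^{-1/8}+s^{1/8}}\,\frac{ds}s\le CM^2.\qquad∎$$

## 3. One energy inequality

Call $v=V+u$ *admissible* if it satisfies (a) and (b) for every $T$, and $\|u(t)\|_2\to0$ as $t\to0$. Every global weak solution is admissible. We prove the converse in Section 4.

We first identify the pressure.

**Lemma 3.** Let $u_0\in\mathcal B$, let $u$ satisfy (a), and put $v=V+u$ and $P=R_iR_j(v_iv_j)$. Then $v\otimes v$ and $P$ are bounded in $L^{4/3}_TL^2$ in terms of $T$, $\|u_0\|_{\mathcal B}$ and the norms in (a). Also $P\in L^{3/2}_{\rm loc}(Q_T)$. If (b) holds with some $q$, then it holds with $q=P$.

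*Proof.* By (1) and $\|u\|_4\le C\|u\|_2^{1/4}\|\nabla u\|_2^{3/4}$, both $V$ and $u$ are bounded in $L^{8/3}_TL^4$. This gives the first assertion. For the second, $u\otimes u$ belongs to $L^{3/2}(Q_T)$, while by (1) the other terms of $v\otimes v$ have $L^2$ norm $O(t^{-1/2})$ on $(0,T)$.

Now assume (b). For $\eta\in C_c^\infty(0,T)$ put $h=\int\eta\,(q-P)\,dt$. By (2),
$$\nabla h=\int\Big(\eta'u+\eta\,\big[\Delta u-\operatorname{div}(v\otimes v)-\nabla P\big]\Big)\,dt.$$
The right side belongs to $H^{-1}(\mathbb R^3)$ and is divergence free. Thus $\nabla h$ is a harmonic element of $H^{-1}$. Its Fourier transform is a function supported at the origin, so $\nabla h=0$.

Hence $q-P$ depends only on $t$. Since $\operatorname{div}v=0$, it contributes to neither (2) nor (3). ∎

As in [6, 4], we pass from the local energy inequality to a global one relative to a heat flow. The following form will give both (5) and (4).

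**Lemma 4.** Let $v$ be admissible, and let $u_0=a+b$ with $a\in\mathcal B$ and $b\in L^2$. Put
$$A=e^{t\Delta}a,\qquad w=v-A=u+e^{t\Delta}b.$$
If $A\otimes v\in L^2(Q_T)$, then for all $t\in[0,T]$,
$$\|w(t)\|_2^2+2\int_0^t\|\nabla w\|_2^2\le\|b\|_2^2+2\int_0^t\!\!\int(A\otimes v):\nabla w. \tag{10}$$

*Proof.* The field $w$ has the properties in (a), and $w(t)\to b$ in $L^2$ as $t\to0$. Take $q=P$. In $Q$, the field $A$ is smooth, divergence free and solves the heat equation. Using (2), we get
$$(\partial_t-\Delta)|A|^2+2|\nabla A|^2=0,$$
$$(\partial_t-\Delta)(v\cdot A)+2\nabla v:\nabla A+\operatorname{div}\big(PA+\tfrac12|A|^2v\big)=-(A\otimes v):\nabla w.$$
Add the first identity to (3) and subtract twice the second. The result is
$$\partial_t|w|^2+2|\nabla w|^2+\operatorname{div}\Phi\le2(A\otimes v):\nabla w, \tag{11}$$
where $\Phi=(|v|^2-|A|^2)v+2Pw-\nabla|w|^2$. Since $|v|^2-|A|^2=w\cdot(v+A)$,
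$$|\Phi|\le|w|\,\big(|v|^2+|A||v|+2|P|+2|\nabla w|\big).$$
The first factor is in $L^\infty_TL^2$. The second is in $L^1_TL^2$, by Lemma 3 and the hypothesis. Hence $\Phi\in L^1(Q_T)$.

Test (11) with $\theta(t)\chi(x/R)$, where $0\le\theta\in C_c^\infty(0,T)$, $0\le\chi\in C_c^\infty(\mathbb R^3)$ and $\chi(0)=1$. The term containing $\Phi$ is $O(1/R)$. Letting $R\to\infty$ shows that
$$G(t)=\|w(t)\|_2^2+2\int_0^t\|\nabla w\|_2^2-2\int_0^t\!\!\int(A\otimes v):\nabla w$$
satisfies $G'\le0$ in distributions on $(0,T)$. Since $G(t)\to\|b\|_2^2$ as $t\to0$, we have $G\le\|b\|_2^2$ almost everywhere. Weak continuity of $w$ makes $G$ lower semicontinuous, so the bound holds on all of $[0,T]$. ∎

## 4. The a priori bound

**Proposition 5.** Every admissible $v$ satisfies (5) and is a global weak solution.

*Proof.* Write $M=\|u_0\|_{\mathcal B}$ and $\mathcal E_f(t)=\|f(t)\|_2^2+\int_0^t\|\nabla f\|_2^2$. The scaling $v\mapsto\rho v(\rho x,\rho^2t)$ preserves admissibility and $M$, and it replaces $\mathcal E_u(1)$ by $\rho^{-1}\mathcal E_u(\rho^2)$. So it suffices to prove (5) at $t=1$.

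Take $a,b$ from Lemma 2, and define $A,w$ as in Lemma 4. Since $v=w+A$,
$$\|A\otimes v\|_2^2\le2\|A\|_\infty^2\|w\|_2^2+2\|A\|_4^4\le2\|A\|_\infty^2\|w\|_2^2+CM^4t^{-1/2}.$$
This is integrable on $(0,1)$, so Lemma 4 applies. By (10) and Young's inequality, for $t\le1$,
$$\mathcal E_w(t)\le\|b\|_2^2+\int_0^t\|A\otimes v\|_2^2\le CM^4+2\int_0^t\|A\|_\infty^2\,\mathcal E_w .$$
Since $\int_0^1\|A\|_\infty^2\le C$, Gronwall's lemma gives $\mathcal E_w(1)\le CM^4$. The energy identity for the heat equation gives $\mathcal E_{e^{t\Delta}b}(1)\le\|b\|_2^2\le CM^4$. As $u=w-e^{t\Delta}b$, this proves (5).

The first condition in (c) therefore holds with $\alpha=1/2$. By (1) and (5),
$$\|(V\otimes v)(t)\|_2\le\|V\|_\infty\|u\|_2+\|V\|_4^2\le C(M^3+M^2)\,t^{-1/4}.$$
So $V\otimes v\in L^2(Q_T)$ for every $T$. Lemma 4 with $a=u_0$ and $b=0$ now gives (4). ∎

This proves part 3 of the Theorem.

## 5. Stability and existence

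**Proof of part 1.** A weak-* convergent sequence is bounded and converges in $\mathcal S'$. We use only these two facts:
$$M:=\sup_k\|u_0^k\|_{\mathcal B}<\infty,\qquad u_0^k\to u_0\ \text{ in }\mathcal S'. \tag{12}$$
In particular $u_0$ is divergence free. Write $v^k=V^k+u^k$, with the pressures $P^k$ of Lemma 3.

Since the heat kernel is a Schwartz function, $V^k\to V=e^{t\Delta}u_0$ pointwise in $Q$. By (1) and heat smoothing, the derivatives of $V^k$ are locally bounded in $Q$, uniformly in $k$. Hence $V^k\to V$ in $C^1_{\rm loc}(Q)$.

By (5), $u^k$ is bounded in $L^\infty_TL^2\cap L^2_TH^1$. By Lemma 3, $v^k\otimes v^k$ and $P^k$ are bounded in $L^{4/3}_TL^2$. Therefore
$$\partial_tu^k=\Delta u^k-\operatorname{div}(v^k\otimes v^k)-\nabla P^k$$
is bounded in $L^{4/3}_TH^{-1}$. The Aubin–Lions lemma and a diagonal argument give a subsequence and a limit $u$ such that, for all $T$ and all balls $B$,
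$$u^k\to u\ \text{ in }L^2_TL^2(B)\cap C([0,T];H^{-1}(B)),\qquad\nabla u^k\rightharpoonup\nabla u\ \text{ in }L^2(Q_T).$$
Because of the bound in $L^\infty_TL^2$, it follows that $u^k\to u$ in $L^4_TL^2(B)$, that $u^k(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, and that $u$ satisfies (a). By (5),
$$\|u(t)\|_2^2\le CM^4t^{1/2}\to0\qquad\text{as }t\to0.$$

Put $v=V+u$, so that $v^k\to v$ in $L^2_{\rm loc}(Q)$. The products $v^k\otimes v^k$ converge to $v\otimes v$ in $L^1_{\rm loc}(Q)$. Being bounded in $L^{4/3}_TL^2$, they also converge weakly in that space. The Riesz transforms are bounded there, so
$$P^k\rightharpoonup P=R_iR_j(v_iv_j)\quad\text{in }L^{4/3}_TL^2 .$$
Thus (2) holds with $q=P$, and $P\in L^{3/2}_{\rm loc}$ by Lemma 3.

Finally, test (3) for $v^k$ with $0\le\varphi\in C_c^\infty(Q_T)$. The term $\iint|v^k|^2(\partial_t+\Delta)\varphi$ converges, and $\iint\varphi|\nabla v^k|^2$ is weakly lower semicontinuous. The remaining term is
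$$\iint\big(|v^k|^2+2P^k\big)\,\big(v^k\cdot\nabla\varphi\big).$$
Its first factor converges weakly in $L^{4/3}_TL^2$, and its second converges strongly in the dual space $L^4_TL^2$. So (3) holds for $v$.

Hence $v$ is admissible. By Proposition 5 it is a global weak solution with datum $u_0$. ∎

**Proof of part 2.** Let $E_k=\{|x|<k\}\times(1/k,k)$ and $u_0^k=(u_0)_{E_k}$. By Lemma 1 these fields are bounded in $\mathcal B$. By dominated convergence in (8), they tend to $u_0$ in $\mathcal S'$. Thus (12) holds.

Each $u_0^k$ belongs to $L^2$, by (9) with $t=0$ and $r=2$. Let $v^k$ be a suitable Leray solution with this datum. Then $v^k-e^{t\Delta}u_0^k$ satisfies (a) and tends to $0$ in $L^2$ as $t\to0$. So $v^k$ is admissible, and by Proposition 5 it is a global weak solution. The proof of part 1 now gives a global weak solution with datum $u_0$. ∎

The proof of the Theorem is complete.

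## 6. Complement: Barker's decomposition for every $p$

Write $s_p=-1+3/p$. The next statement gives [4, Proposition 1.5], with $p_2=2p$, $\gamma_1=\delta_2=\delta$ and $\gamma_2=1/2$ in the notation used there.

**Proposition 6.** Let $3<p<\infty$. There are $\delta\in(0,-s_{2p})$ and $C$, depending only on $p$, with the following property. Let $g\in\dot B^{s_p}_{p,\infty}$ be divergence free with norm $M$, and let $N>0$. Then $g=\bar g+\tilde g$, where both pieces are divergence free, both have $\dot B^{s_p}_{p,\infty}$ norm at most $CM$, and
$$\|\tilde g\|_2\le CMN^{-1/2},\qquad\|\bar g\|_{\dot B^{s_{2p}+\delta}_{2p,2p}}\le CMN^\delta.$$

*Proof.* The map $f\mapsto Nf(N\,\cdot)$ preserves the $\dot B^{s_p}_{p,\infty}$ norm. It multiplies the two displayed norms by $N^{-1/2}$ and $N^\delta$ respectively. By this scaling and homogeneity, we may assume $M=N=1$.

Put $\sigma=(p-3)/(2p)$ and $V(s)=e^{s\Delta}g$. As in (1), $\|V(s)\|_p\le s^{-\sigma}$ and $\|V(s)\|_\infty\le Cs^{-1/2}$. Fix $\kappa$ with $\frac{p-3}{2(p-2)}<\kappa<\frac12$, and set
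$$E=\{(x,s):s<1,\ |V(x,s)|>s^{-\kappa}\},\qquad\tilde g=g_E,\qquad\bar g=g_{Q\setminus E}.$$
By Lemma 1, both pieces are divergence free and bounded in $\dot B^{s_p}_{p,\infty}$.

For $s<1$,
$$\|(\mathbf 1_EV)(s)\|_2^2\le s^{\kappa(p-2)}\|V(s)\|_p^p\le s^{\kappa(p-2)-(p-3)/2}.$$
The exponent is positive, so (9) gives $\|\tilde g\|_2\le C$.

Outside $E$ we have $|V|\le C\min(s^{-\kappa},s^{-1/2})$. Using $\|f\|_{2p}^2\le\|f\|_p\|f\|_\infty$, and then (9) and (7), we obtain
$$\|e^{t\Delta}\bar g\|_{2p}\le C\min(t^{-\mu_1},t^{-\mu_2}),\qquad \mu_1=\frac{\sigma+\kappa}2<\mu_2=\frac{\sigma+1/2}2=-\frac{s_{2p}}2.$$
With $\mu=(\mu_1+\mu_2)/2$, the function $t^\mu\|e^{t\Delta}\bar g\|_{2p}$ therefore has $L^{2p}(dt/t)$ norm at most $C$. This is the required bound, because $-2\mu=s_{2p}+\delta$ with $\delta=\mu_2-\mu_1\in(0,-s_{2p})$. ∎

Barker deduces his existence result for $p>4$ [4, Theorem 1.8] directly from this decomposition and a theorem of Albritton [1]. Proposition 6 can be used in that deduction without change.
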